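\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\ox}{\otimes}

\begin{document}
\title[A Clifford model for a fibration]{A Clifford model for a fibration and the cohomology rings of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated twisted tensor product with a Clifford multiplication is assigned to a pullback of spaces with even complete intersection cohomology over a space with even polynomial cohomology. Its homology is shown to be the cohomology ring of the pullback, with no prime inverted. This determines the $p$-local cohomology ring of $G/K$ for every prime $p$, every compact connected Lie group $G$ and every closed connected subgroup $K$ without $p$-torsion.
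\end{abstract}
\maketitle

\section{Introduction}

In this paper we construct a \emph{small} strictly associative algebra which computes the cohomology ring of the total space of a fibration. As a complex it is a Koszul complex. Its odd generators satisfy Clifford relations instead of anticommuting, and these relations are given by explicit formulas involving one Steenrod operation. The main application is an extension of Cartan's theorem on homogeneous spaces to the prime $2$ and to groups with torsion.

For a compact connected Lie group $G$ and a closed connected subgroup $K$, H. Cartan \cite{Cartan} obtained an isomorphism of real algebras
\begin{equation}\label{cartan}
H^*(G/K)\cong\Tor^{H^*(BG)}\bigl(H^*(BK),H^*(pt)\bigr).
\end{equation}
Its \emph{additive} form was extended to other coefficients, for which $H^*(BG)$ and $H^*(BK)$ are polynomial on even generators, in \cite{Baum}, \cite{GM}, \cite{HMS}, \cite{Munkholm}, \cite{Wolf}. On the other hand, T. Kadeishvili and S. Saneblidze \cite{KS} found an associative multiplication on Brown's twisted tensor product in terms of the homotopy G-algebra structure on cochains. Using homotopy G-algebras and twisted tensor products, M. Franz \cite{Franz} proved that under the same hypothesis there is an isomorphism (\ref{cartan}) of \emph{rings}, provided that $2$ is invertible. J. Carlson \cite{Carlson1}, \cite{Carlson2}, partly with Franz, extended this to biquotients and to other pullbacks, again with $2$ invertible.

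Two difficulties remain. If $2$ is not invertible, the two sides of (\ref{cartan}) need not be isomorphic rings: for $U(2)/U(1)=\mathbb{R}P^3$ and $\F_2$ coefficients, the class of degree one has zero square on the right-hand side only. If $G$ has torsion, $H^*(BG)$ is not polynomial on even generators and the methods above do not apply.

We remove both restrictions. Let $X\to B\leftarrow E$ be maps of spaces whose cohomology, with coefficients in a subring of $\mathbb Q$, is torsion free and even. Suppose that $H^*(B)$ is polynomial and that $H^*(X)$, $H^*(E)$ are complete intersections. Then $\Tor^{H^*(B)}(H^*(X),H^*(E))$ is computed by a Koszul complex on elements $h_a$ of a polynomial algebra with generators $y_l$. Choose lifts $\kappa_l$ of the classes $\Sq^{|y_l|-2}y_l$ and put $\Gamma(u,v)=\sum_l\kappa_l\,\partial_lu\,\partial_lv$. We give this complex the multiplication
\[
x_ax_b+x_bx_a=\Gamma(h_a,h_b)\quad(a\ne b),\qquad x_a^2=\tfrac12\bigl(\Gamma(h_a,h_a)-e_a\bigr),\qquad dx_a=h_a,
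\]
where $e_a$ is zero or comes from the same Steenrod operation in $B$. We prove that its homology is the cohomology ring of the homotopy pullback $X\times_BE$ (Theorem \ref{main}).

The method is as follows. A polynomial algebra maps to the cochains of an even space as an $E_2$-algebra. The induced functor on modules is monoidal, but it is not \emph{symmetric}. We show that on Koszul complexes this failure is measured by a biderivation $\Gamma$, whose diagonal modulo $2$ is the above Steenrod operation. Commutativity of cochains then forces the Clifford relations. The division by $2$ is performed in torsion free rings, before the pullback is formed.

For $X=BK$, $B=BG$ and $E=BH$ this gives the integral cohomology rings of homogeneous spaces and biquotients of groups with torsion free homology. For an arbitrary $G$ with maximal torus $T$ we regard $G/K$ as the fibre of $EK\times_KG/T\to BT$. In this way no hypothesis on $G$ is needed (Theorem \ref{homog}). At the end of the paper we give closed formulas in terms of weights and treat $PU(n)$ and $G_2$ as examples.

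Several ingredients have predecessors. A twisted product on a Koszul complex was found by Franz for smooth toric varieties \cite{FranzToric}; for linear $h_a$ our formulas take the same shape. The relation between products on quotients of even ring spectra and power operations is due to N. Strickland \cite{Strickland}, and Clifford algebras were brought into that subject by A. Jeanneret and S. W\"uthrich \cite{JW}. The even $E_2$-cell structure on a polynomial algebra goes back to J. Lurie \cite{Rot}; see also \cite{ABM}. The cohomology of $G$ itself was derived from that of $G/T$ by V. Kac \cite{Kac} over a field, and by H. Duan and X. Zhao \cite{DZ} over $\Z$ for simply connected $G$, through explicit calculations.

We do not treat subgroups $K$ with $p$-torsion. Also, the model is only claimed to compute the cohomology ring, and not its Massey products.

\section{Notation and preliminaries}

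Let $k$ be a subring of $\mathbb Q$ and $R$ a commutative $k$-algebra. Cohomology has coefficients in $k$ unless others are shown. Spaces are connected and of finite type, except for the auxiliary space in Proposition \ref{operation}. A \emph{polynomial algebra} $P=k[y_1,\dots,y_s]$ has finitely many generators of positive even degree and zero differential. We write $\partial_l=\partial/\partial y_l$.

\subsection{Even spaces}
A space $Z$ is \emph{even} if $H^*(Z)$ is torsion free and vanishes in odd degrees. It is an \emph{even complete intersection} if, in addition, $H^*(Z)$ is the quotient of a polynomial algebra by a homogeneous regular sequence.

For an even space and $a\in H^{2j}(Z)$ put
\[
\Sq_2a=\Sq^{2j-2}a\in H^{4j-2}(Z)/2.
\]
If $2$ is invertible in $k$, this group is zero and all congruences modulo $2$ below are empty. The operation $\Sq_2$ is additive, and the Cartan formula gives $\Sq_2(ab)=a^2\Sq_2b+b^2\Sq_2a$.

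A \emph{symmetric biderivation} on $P$, with values in a commutative $P$-algebra, is a map $\Gamma(u,v)=\sum\gamma_{lm}\partial_lu\,\partial_mv$ of degree $-2$ with $\gamma_{lm}=\gamma_{ml}$. Then $\Gamma(u,u)\equiv\sum\gamma_{ll}(\partial_lu)^2$ modulo $2$. Hence for values in $H^*(Z)$ we have
\begin{equation}\label{diag}
\gamma_{ll}\equiv\Sq_2y_l\ \text{ for all }l\quad\Longrightarrow\quad\Gamma(u,u)\equiv\Sq_2u\ \text{ for all }u.
\end{equation}

\subsection{Cochains and modules}\label{modules}
We regard $C(Z)=C^*(Z;k)$ as an $E_\infty$-algebra over $k$. By the Eilenberg--Moore theorem, $C$ takes a homotopy pullback over a simply connected base to a derived tensor product.

Let $\D(F)$ denote the $\infty$-category of modules over an algebra $F$. We use the following facts from \cite[\S\S4.8.4, 4.8.5, 5.1.2]{HA}.
\begin{enumerate}
\item[(i)] If $F$ is an $E_2$-algebra, $\D(F)$ is a $k$-linear monoidal category. It is symmetric monoidal if $F$ is an $E_\infty$-algebra.
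\item[(ii)] An $E_2$-map $\psi:P\to F$ induces a $k$-linear monoidal functor $\psi_!:\D(P)\to\D(F)$. It is symmetric monoidal if $\psi$ is an $E_\infty$-map.
\item[(iii)] Colimit preserving $k$-linear functors between module categories, and their natural transformations, correspond to bimodules and their maps.
\end{enumerate}
The right adjoint of $\psi_!$ is lax monoidal. Thus $F$ is a monoid in the homotopy category $h\D(P)$, and this monoid determines the ring $H^*(F\ox_kR)$. For maps $u:M\to F$ and $v:N\to F$ in $h\D(P)$ we denote their product by $u\cdot v:M\ox N\to F$. It is adjoint to the tensor product over $F$ of the adjoints of $u$ and $v$. For a polynomial algebra $P$ the usual symmetry of $\D(P)$ is denoted by $\tau$.

\subsection{Polynomial algebras as $E_2$-algebras}
An $E_\infty$-algebra is called \emph{even} if its cohomology is torsion free and vanishes in odd degrees.

\begin{lemma}\label{etwo}
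Let $F$ be an even $E_\infty$-algebra and $P$ a polynomial algebra. Every graded algebra map $P\to H^*(F)$ is induced by an $E_2$-map $P\to F$. If $P=P'\ox P''$, then the $E_2$-map may be prescribed on $P'$.
\end{lemma}

\begin{proof}
As an $E_2$-algebra, $k[y]$ is obtained from the free algebra on $y$ by attaching cells of even degree (cf. \cite{Rot}, \cite{ABM}). Indeed, give $y$ weight one. Shifting weight $j$ by $j|y|$ is a symmetric monoidal equivalence of graded complexes, so we may take $|y|=0$. The cells of a minimal cell structure are then read off from the double bar construction \cite[\S\S11, 13]{GKRW}, whose homology is a divided power algebra on a class of degree $2$.

The obstructions to extending a map over such cells lie in the odd cohomology of $F$. This settles the case of one variable. For several variables we tensor the maps and compose with the multiplication $F\ox F\to F$, which is an $E_\infty$-map.
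\end{proof}

\section{Clifford twisted tensor products}

Let $P$ be a polynomial algebra and $h_1,\dots,h_N\in P$ homogeneous elements of positive degree. Let $V$ be the free $P$-module with basis $x_1,\dots,x_N$, where $|x_a|=|h_a|-1$. A homogeneous quadratic form $Q:V\to P$ is given by elements $q_a=Q(x_a)$ of degree $2|x_a|$ and by the values $b_{ab}$, $a\neq b$, of its polar form, of degree $|x_a|+|x_b|$.

\begin{definition}
The Clifford twisted tensor product $\Cl_P(h;Q)$ is the dg $P$-algebra generated by the $x_a$, subject to
\[
x_a^2=q_a,\qquad x_ax_b+x_bx_a=b_{ab}\quad(a\ne b),\qquad dx_a=h_a.
\]
\end{definition}

This is the usual Clifford algebra of $Q$, so the ordered square-free monomials form a basis over $P$. Every linear form $\lambda$ on $V$ extends to an odd derivation $\iota_\lambda$. These derivations anticommute and have square zero, and $d$ is one of them. As a complex, $\Cl_P(h;Q)$ is the Koszul complex on $h$.

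Let $D_l$ be the linear form with $D_l(x_a)=\partial_lh_a$.

\begin{proposition}\label{gauge}
Suppose that $Q'-Q$ is a sum of homogeneous forms $p\lambda\lambda'$, where $p\in P$, $\lambda$ and $\lambda'$ are linear forms, and either $p\in(h_1,\dots,h_N)$ or $\lambda=D_l$ for some $l$. Then $H(\Cl_P(h;Q)\ox R)$ and $H(\Cl_P(h;Q')\ox R)$ are isomorphic $P\ox R$-algebras.
\end{proposition}

\begin{proof}
It suffices to treat one summand. Define a new product on $\Cl_P(h;Q)$ by
\[
u*v=uv-(-1)^{|u|}p\,\iota_\lambda(u)\,\iota_{\lambda'}(v).
\]
This is the old product composed with $1+r$, where $r=-p\,\iota_\lambda\ox\iota_{\lambda'}$. On a triple tensor product the operators $r_{12},r_{13},r_{23}$ commute, and $r_{12}r_{13}=r_{13}r_{23}=0$. Hence both bracketings of a triple product are given by
\[
1+r_{12}+r_{13}+r_{23}+r_{12}r_{23},
\]
and $*$ is associative. The differential is a derivation of $*$, and $v*v=Q'(v)$ for $v\in V$. We obtain a dga map from $\Cl_P(h;Q')$ to the new algebra. The filtration by word length shows that it is an isomorphism.

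It remains to see that $u*v-uv$ is a boundary when $u,v$ are cycles with coefficients in $R$. The elements $\iota_\lambda u$ and $\iota_{\lambda'}v$ are cycles. If $p\in(h)$, then $p$ is a boundary, and we are done. If $\lambda=D_l$, let $\partial_l$ act on the coefficients of the ordered monomials. Then $\iota_\lambda=\partial_ld-d\partial_l$, so $\iota_\lambda u$ is a boundary.
\end{proof}

Next we show how to recognize these algebras in $h\D(P)$. For $f\in P$ let $K(f)=P\oplus Px$ with $dx=f$. Define $P$-linear chain maps
\[
\mu_q:K(f)\ox K(f)\to K(f),\qquad\theta:K(f)\ox K(g)\to K(f)\ox K(g)
\]
as follows. The map $\mu_q$ is the unital product with $x^2=q$. The map $\theta$ sends $x\ox x$ to $1\ox1$ and the other three basis elements to zero. A map from $K(f)$ to a monoid is \emph{unital} if it restricts to the unit on $P$.

\begin{proposition}\label{recognition}
Let $A$ be a monoid in $h\D(P)$ and let $u_a:K(h_a)\to A$ be unital maps satisfying
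\begin{equation}\label{relations}
u_a\cdot u_a=u_a\circ\mu_{q_a},\qquad(u_b\cdot u_a)\circ\tau=(u_a\cdot u_b)\circ(1-b_{ab}\theta)\quad(a<b).
\end{equation}
If the product $m=u_1\cdots u_N:K(h_1)\ox\dots\ox K(h_N)\to A$ is an isomorphism, then $A\cong\Cl_P(h;Q)$ as a monoid in $h\D(P)$.
\end{proposition}

\begin{proof}
Denote the source of $m$ by $L$. Using associativity and the second relation, we can sort the factors of $m\cdot m=u_1\cdots u_Nu_1\cdots u_N$. Using the first relation we can then remove the repetitions. The result is $m\cdot m=m\circ\Theta$, where $\Theta:L\ox L\to L$ is a composite of the maps $\tau$, $1-b_{ab}\theta$ and $\mu_{q_a}$, and does not depend on $A$.

The inclusions $K(h_a)\to\Cl_P(h;Q)$ satisfy the same hypotheses. So both monoids are isomorphic to $(L,\Theta)$.
\end{proof}

\section{The symmetry defect}

In this section $F$ is an even $E_\infty$-algebra, $P$ is a polynomial algebra and $\psi:P\to F$ is an $E_2$-map. There are two natural isomorphisms $\psi_!(M\ox N)\to\psi_!(N\ox M)$. One is $\psi_!\tau$. The other, denoted by $\beta$, comes from the symmetry of $\D(F)$. Put
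\[
\sigma=(\psi_!\tau)^{-1}\circ\beta.
\]

\subsection{The biderivation of an $E_2$-map}

\begin{proposition}\label{defect}
To $\psi$ there is associated a symmetric biderivation $\Gamma_\psi$ on $P$, with values in $H^*(F)$, such that
\[
\sigma=1+\Gamma_\psi(f,g)\,\theta\qquad\text{on }\ \psi_!\bigl(K(f)\ox K(g)\bigr)
\]
for all homogeneous $f,g$. It is natural for $E_\infty$-maps of $F$ and for restriction of $\psi$ from $P=P'\ox P''$ to $P'$.
\end{proposition}

\begin{proof}
The identity functor of $\D(P)$ is represented by the Koszul resolution
\[
\mathcal K=P\ox P\ox\Lambda(\zeta_1,\dots,\zeta_s),\qquad d\zeta_l=y_l\ox1-1\ox y_l.
\]
The derivation $\partial/\partial\zeta_l$ is a natural endomorphism $\alpha_l$ of this functor, of odd degree.

We first evaluate $\alpha_l$ on $K(f)$. Write $f\ox1-1\ox f=\sum f_l\,d\zeta_l$. Then $1\mapsto1$, $x\mapsto x-\sum f_l\zeta_l$ is a chain map which splits the quasi-isomorphism $K(f)\ox_P\mathcal K\to K(f)$. The multiplication of $P$ sends $f_l$ to $\partial_lf$. Therefore $\alpha_l$ acts on $K(f)$ by
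\begin{equation}\label{atiyah}
x\mapsto-\partial_lf,\qquad1\mapsto0.
\end{equation}
In particular a product of two $\alpha$'s acts on $K(f)$ as zero.

Now consider the functor $(M,N)\mapsto\psi_!(M\ox N)$. Let $\alpha_l$ and $\alpha'_l$ be the above endomorphisms acting on $M$ and on $N$. Inserting $\mathcal K$ in both variables gives the corresponding bimodule a finite filtration with free quotients, indexed by the monomials in the $\zeta_l$ and $\zeta'_l$. By \ref{modules}(iii), the complex of natural endomorphisms of the functor has a finite filtration whose quotients are shifts of $F$. The generator of each quotient is realized by a monomial in the $\alpha_l,\alpha'_l$. Hence the graded algebra of natural endomorphisms is $H^*(F)\ox\Lambda(\alpha,\alpha')$.

Expand $\sigma$ in this algebra. Its constant term is $1$, as one sees on $M=N=P$. Monomials of odd length have coefficients of odd degree, so they do not occur. Let $c_{lm}$ be the coefficient of $\alpha_l\alpha'_m$. By (\ref{atiyah}), $\sigma$ acts on $\psi_!(K(f)\ox K(g))$ as
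\[
1\pm\sum c_{lm}\,\partial_lf\,\partial_mg\ \theta
\]
with a universal sign. This defines $\Gamma_\psi$.

The identity $\beta^2=1$ says that $\sigma$ is inverse to the element obtained from it by interchanging $\alpha$ and $\alpha'$. Comparing the coefficients of $\alpha_l\alpha'_m$ gives $c_{lm}=c_{ml}$.

Naturality in $F$ follows from \ref{modules}(ii). Finally, on modules induced from $P'$ the $\alpha_l$ belonging to $P''$ vanish, and the others restrict to the corresponding endomorphisms for $P'$. This gives the second naturality statement.
\end{proof}

Let $F\to A$ be a map to any $E_\infty$-algebra, not necessarily even. Let $u:K(f)\to A$ and $v:K(g)\to A$ be maps in $h\D(P)$. Since $A$ is commutative with respect to $\beta$, and $\theta^2=0$, Proposition \ref{defect} gives
\begin{equation}\label{commute}
(v\cdot u)\circ\tau=(u\cdot v)\circ\bigl(1-\Gamma_\psi(f,g)\,\theta\bigr).
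\end{equation}
Here the coefficient acts through $H^*(F)\to H^*(A)$. It may be replaced by any lift to $P$, if there is one.

\subsection{Squares}

\begin{lemma}\label{square}
Suppose that $f\in P$ maps to zero in $H^*(F)$. Then there is a unital map $u:K(f)\to F$, and $\Gamma_\psi(f,f)$ is divisible by $2$. If $q\in P$ maps to $\frac12\Gamma_\psi(f,f)$, then $u\cdot u=u\circ\mu_q$.
\end{lemma}

\begin{proof}
The map $u$ exists because $f$ maps to zero. Let $L\subset K(f)\ox K(f)$ be spanned by $1\ox1$, $x\ox1$ and $1\ox x$. Since $F$ is even, a map $L\to F$ of degree zero is determined by its value on $1\ox1$. Hence
\[
u\cdot u=u\circ\mu_0+c\,\epsilon,\qquad c\in H^{2|f|-2}(F),
\]
where $\epsilon$ is the projection onto the top cell $x\ox x$. The indeterminacy of $c$ consists of multiples of $f$, so $c$ is unique.

We have $\mu_0\tau=\mu_0$ and $\epsilon\tau=-\epsilon$. Thus (\ref{commute}) with $v=u$ reads $-c=c-\Gamma_\psi(f,f)$. So $2c=\Gamma_\psi(f,f)$, and this determines $c$ because $H^*(F)$ is torsion free.
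\end{proof}

\subsection{The defect modulo $2$}

\begin{proposition}\label{operation}
There is a constant $\nu\in\{0,1\}$, depending only on $k$, such that for every even space $Z$, every $E_2$-map $\psi:P\to C(Z)$ and every homogeneous $f\in P$,
\[
\Gamma_\psi(f,f)\equiv\nu\,\Sq_2\psi(f)\pmod2.
\]
\end{proposition}

We shall see in the next section that $\nu=1$ when $2$ is not invertible.

\begin{proof}
We may assume $|f|>0$ and $k/2=\F_2$. Let $a=\psi(f)$ and let $\psi':k[y]\to C(Z)$ be any $E_2$-map sending $y$ to $a$. Multiply $\psi$ and $\psi'$ to obtain an $E_2$-map on $P[y]$. It sends $f-y$ to zero. By Lemma \ref{square} and the symmetry of its biderivation,
\[
\Gamma_\psi(f,f)\equiv\Gamma_{\psi'}(y,y)\pmod2.
\]
So this residue depends only on $a$; call it $\gamma(a)$. By Proposition \ref{defect}, $\gamma$ is natural for maps of even spaces.

For the generator $t\in H^2(\mathbb CP^\infty)$ we have $\gamma(t)=\nu t$ for some $\nu$, while $\Sq_2t=t$. By naturality and the argument for (\ref{diag}), $\gamma=\nu\Sq_2$ on every finite product of copies of $\mathbb CP^\infty$.

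Let $M_j$ be the $k$-localization of the space $\Omega^\infty\Sigma^{2j}MU$, $j>0$. By Ravenel and Wilson \cite{RW}, its homology is even and torsion free. Moreover, the Hopf ring of the even spaces of $MU$ is generated by the coefficients of $MU$ and the homology of $\mathbb CP^\infty$. Consequently $H^*(M_j;\F_2)$ is detected by maps from finite products of copies of $\mathbb CP^\infty$, and $\gamma=\nu\Sq_2$ on $M_j$.

Finally, every class in $H^{2j}(Z)$ is pulled back from the fundamental class of $M_j$, since the obstructions lie in the odd cohomology of $Z$.
\end{proof}

\section{Clifford models for fibrations}

We now come to the main result. Let
\[
X\overset{\varphi}{\longrightarrow}B\overset{\chi}{\longleftarrow}E
\]
be maps in which $X$ and $E$ are even complete intersections, $B$ is simply connected, and $H^*(B)=k[c_1,\dots,c_n]$ is a polynomial algebra. Let $Y$ be the homotopy pullback and put $W=X\times E$. We regard the classes $\varphi^*c$ and $\chi^*c$ as elements of $H^*(W)$. Make the following choices.
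\begin{enumerate}
\item[(i)] A presentation $H^*(W)=S/(g_1,\dots,g_m)$, where $S=k[y_1,\dots,y_s]$ is a polynomial algebra and the $g_j$ form a regular sequence.
\item[(ii)] Lifts $\kappa_l\in S$ of $\Sq_2y_l$. Put $\Gamma(u,v)=\sum_l\kappa_l\,\partial_lu\,\partial_lv$.
\item[(iii)] Lifts $f_i\in S$ of $\varphi^*c_i-\chi^*c_i$.
\item[(iv)] Lifts $\kappa(c_i)\in H^*(B)$ of $\Sq_2c_i$, and lifts $e_i\in S$ of $\varphi^*\kappa(c_i)-\chi^*\kappa(c_i)$.
\end{enumerate}
Let $h=(f_1,\dots,f_n,g_1,\dots,g_m)$ and put $e_a=0$ for $a>n$. By (\ref{diag}), the image of $\Gamma(h_a,h_a)-e_a$ in $H^*(W)$ is divisible by $2$. Thus there is a quadratic form $Q$ with
\begin{equation}\label{form}
2q_a\equiv\Gamma(h_a,h_a)-e_a\pmod{g_1,\dots,g_m},\qquad b_{ab}=\Gamma(h_a,h_b).
\end{equation}

\begin{theorem}\label{main}
For any such choices and any commutative $k$-algebra $R$ there is an isomorphism of graded $H^*(X\times E;R)$-algebras
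\[
H^*(Y;R)\cong H\bigl(\Cl_S(h;Q)\ox R\bigr).
\]
\end{theorem}

\begin{proof}
We first prove the theorem with $\Sq_2$ replaced in (ii) and (iv) by $\nu\Sq_2$, where $\nu$ is the constant of Proposition \ref{operation}. Note that $Y$ is the pullback of the diagonal $B\to B\times B$ along $W\to B\times B$.

\smallskip
\emph{Generators.} Let $P'=H^*(B\times B)$ and $\delta_i=c_i\ox1-1\ox c_i$. By Lemma \ref{etwo} there is an $E_2$-equivalence $\psi':P'\to C(B\times B)$ inducing the identity. Put $P=P'\ox S$. By the same lemma, the composite $P'\to C(B\times B)\to C(W)$ extends to an $E_2$-map
\[
\psi:P\to C(W)
\]
which induces the given presentation on $S$.

Let $J$ be the kernel of the surjection $P\to H^*(W)$. Choose lifts $r_i\in S$ of $\chi^*c_i$ and put
\[
z_i=c_i\ox1-r_i-f_i,\qquad z_{n+i}=1\ox c_i-r_i.
\]
Then $P=S[z_1,\dots,z_{2n}]$, the ideal $J$ is generated by the regular sequence $(z,g)$, and
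\begin{equation}\label{linear}
\delta_i=f_i+z_i-z_{n+i}.
\end{equation}

Lemma \ref{square} gives unital maps $K(z_j)\to C(W)$ and $K(g_j)\to C(W)$. Their product is an isomorphism in $h\D(P)$, because it induces the isomorphism $P/J\to H^*(W)$. In the same way, there are unital maps $K(\delta_i)\to C(B)$ in $h\D(P')$ whose product is an isomorphism.

Compose all these maps with the maps to $A=C(Y)$, and induce the last ones from $P'$ to $P$. This makes sense because the two $E_2$-maps $P'\to A$, through $C(W)$ and through $C(B)$, agree. The product of all the resulting maps in $h\D(P)$ is the composite of the above isomorphisms with the Eilenberg--Moore equivalence
\[
C(W)\ox_{C(B\times B)}C(B)\longrightarrow A.
\]
So it is an isomorphism.

\smallskip
\emph{Relations.} Lift $\Gamma_\psi$ to a symmetric biderivation $\widetilde\Gamma$ with values in $P$. By (\ref{commute}), any two of our maps satisfy the second relation in (\ref{relations}), with coefficient given by $\widetilde\Gamma$.

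For $w=z_j$ or $w=g_j$, Lemma \ref{square} applied to $C(W)$ gives the first relation in (\ref{relations}), with an element $q(w)\in P$ such that
\begin{equation}\label{qone}
2q(w)\equiv\widetilde\Gamma(w,w)\pmod J.
\end{equation}

Next put $\varepsilon_i=\kappa(c_i)\ox1-1\ox\kappa(c_i)$. By Proposition \ref{operation}, the element
\[
q(\delta_i)=\tfrac12\bigl(\Gamma_{\psi'}(\delta_i,\delta_i)-\varepsilon_i\bigr)
\]
lies in $P'$. The class $\varepsilon_i$ vanishes on the diagonal. So Lemma \ref{square} applied to $C(B)$ gives the first relation in (\ref{relations}) for $\delta_i$, with this element. By naturality of the biderivation,
\begin{equation}\label{qtwo}
2q(\delta_i)\equiv\widetilde\Gamma(\delta_i,\delta_i)-e_i\pmod J.
\end{equation}

Proposition \ref{recognition} now identifies the monoid $A$ with the Clifford twisted tensor product over $P$ on the sequence $(z,g,\delta)$, for the quadratic form $\widetilde Q$ given by these coefficients. Hence the two have isomorphic cohomology algebras with coefficients in $R$.

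\smallskip
\emph{Elimination of the variables $z$.} Let $\xi_j$ be the generator with $d\xi_j=z_j$, and let $w_i$ be the generator with $dw_i=\delta_i$. Replace $w_i$ by
\[
x_i=w_i-\xi_i+\xi_{n+i},
\]
so that $dx_i=f_i$ by (\ref{linear}). Let $x_{n+j}$ be the generator with differential $g_j$. By (\ref{qone}) and (\ref{qtwo}), in the basis $(x_a,\xi_j)$ the following hold modulo $J$:
\begin{itemize}
\item the polar form of $\widetilde Q$ on distinct basis elements $v,v'$ is $\widetilde\Gamma(dv,dv')$;
\item $2\widetilde Q(x_a)\equiv\widetilde\Gamma(h_a,h_a)-e_a$.
\end{itemize}

Let $Q_1$ be the form which equals $Q$ on the $x_a$ and has all the $\xi_j$ in its radical, with $Q_1(\xi_j)=0$. By Proposition \ref{operation} there are $\eta_l\in P$ such that $2\eta_l\equiv\widetilde\Gamma(y_l,y_l)-\kappa_l$ modulo $J$. Let $D_l$ and $D'_j$ be the linear forms of Proposition \ref{gauge} belonging to the variables $y_l$ and $z_j$. We claim that modulo $J$
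\begin{multline*}
\widetilde Q-Q_1\equiv\sum_l\eta_lD_l^2+\sum_{l<l'}\widetilde\Gamma(y_l,y_{l'})D_lD_{l'}+\sum_{l,j}\widetilde\Gamma(y_l,z_j)D_lD'_j\\
+\sum_jq(z_j)(D'_j)^2+\sum_{j<j'}\widetilde\Gamma(z_j,z_{j'})D'_jD'_{j'}.
\end{multline*}
Indeed, the polar forms agree on distinct basis elements, and both sides take the value $q(z_j)$ on $\xi_j$. On $x_a$, twice either side is congruent to $\widetilde\Gamma(h_a,h_a)-\Gamma(h_a,h_a)$, and $P/J$ is torsion free.

Since $J$ lies in the ideal generated by $(z,h)$, Proposition \ref{gauge} allows us to replace $\widetilde Q$ by $Q_1$. The algebra of $Q_1$ is
\[
\Cl_S(h;Q)\ox\bigl(k[z]\ox\Lambda(\xi)\bigr),\qquad d\xi_j=z_j.
\]
The augmentation of the second factor is a dga map and a chain homotopy equivalence. This proves the theorem with $\nu\Sq_2$ in place of $\Sq_2$. All the isomorphisms are $S$-linear, and so $H^*(W)$-linear.

\smallskip
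\emph{The constant.} If $2$ is invertible in $k$, we are done. Otherwise suppose that $\nu=0$. Take $E=pt$, and let $\varphi:BU(1)\to BU(2)$ be induced by the inclusion of the centre. Then $Y\simeq\mathbb RP^3$, and we may choose $Q=0$. It follows that $H^*(\mathbb RP^3;\F_2)$ is the homology of
\[
\F_2[y]\ox\Lambda(x_1,x_2),\qquad dx_1=0,\quad dx_2=y^2.
\]
There the nonzero class of degree one has square zero, which is false in $\mathbb RP^3$. Hence $\nu=1$.
\end{proof}

\begin{corollary}\label{tor}
Under the hypotheses of Theorem \ref{main} there is an isomorphism of graded modules
\[
H^*(Y;R)\cong\Tor^{H^*(B;R)}\bigl(H^*(X;R),H^*(E;R)\bigr).
\]
It can be chosen to be a ring isomorphism if $2$ is invertible in $R$, or if $\Sq_2$ vanishes on the cohomology of $X$, $E$ and $B$.
\end{corollary}

\begin{proof}
The Koszul complex of $S$ on $h$ maps by a multiplicative quasi-isomorphism to the Koszul complex of $H^*(W)$ on the $f_i$. Both are free over $k$, and the latter computes Tor. This gives the first claim. In the two stated cases we may take $\kappa_l=0$, $e_i=0$ and $Q=0$, after replacing $k$ by $k[\frac12]$ in the first case.
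\end{proof}

\section{Homogeneous spaces and biquotients}

\subsection{Groups without torsion}
If the homology of a compact connected Lie group $G$ with coefficients in $k$ is torsion free, then $H^*(BG)$ is a polynomial algebra by Borel's theorem. Theorem \ref{main} applies with no relations $g_j$.

\begin{corollary}\label{biq}
Let $K\to G\leftarrow H$ be homomorphisms of compact connected Lie groups whose homology with coefficients in $k$ is torsion free. Let $Y$ be the homotopy orbit space of the two-sided action of $K\times H$ on $G$. Then $H^*(Y;R)$ is isomorphic as a ring to the homology of the Clifford twisted tensor product over $H^*(BK\times BH;R)$ with $n=\operatorname{rank}G$ generators and relations
\[
dx_i=f_i,\qquad x_i^2=\tfrac12\bigl(\Gamma(f_i,f_i)-e_i\bigr),\qquad x_ix_j+x_jx_i=\Gamma(f_i,f_j)\quad(i\ne j).
\]
The halves are taken in $H^*(BK\times BH;k)$.
\end{corollary}

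For a free action $Y$ is the biquotient, and for trivial $H$ and injective $K\to G$ it is $G/K$. If the three groups have torsion free integral homology, we may take $k=R=\Z$.

\subsection{Arbitrary groups}
Now let $G$ be any compact connected Lie group, with maximal torus $T$ of rank $n$. Let $p$ be a prime and $k=\Z_{(p)}$. Let $K\subset G$ be a closed connected subgroup whose integral homology has no $p$-torsion. Put
\[
X=EK\times_KG/T,
\]
and let $t_1,\dots,t_n\in H^2(X)$ be the Chern classes of the principal $T$-bundle $EK\times_KG\to X$.

\begin{theorem}\label{homog}
The space $X$ is an even complete intersection. Write $H^*(X)=S/(g_1,\dots,g_m)$ and let $f_i=e_i\in S$ lift $t_i$. Then, with $Q$ given by (\ref{form}), there is a ring isomorphism
\[
H^*(G/K;R)\cong H\bigl(\Cl_S(f,g;Q)\ox R\bigr)
\]
for every commutative $\Z_{(p)}$-algebra $R$. In particular,
\[
H^*(G/K;R)\cong\Tor^{H^*(BT;R)}\bigl(H^*(X;R),R\bigr)
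\]
as modules for all $p$, and as rings for odd $p$.
\end{theorem}

\begin{proof}
By Kac \cite{Kac}, the subalgebra of $H^*(G/T;\F_p)$ generated by the image of $H^2(BT;\F_p)$ is the quotient of a polynomial algebra by a regular sequence. Moreover $H^*(G/T;\F_p)$ is free over this subalgebra, and the quotient by the ideal generated by its positive part is a tensor product of truncated polynomial algebras. A flat local extension whose base and fibre are complete intersections is a complete intersection \cite{Avramov}. Hence $H^*(G/T;\F_p)$ is a complete intersection.

The spaces $BK$ and $G/T$ are even, so the spectral sequence of $X\to BK$ collapses. Thus $X$ is even and $H^*(X)$ is free over the polynomial algebra $H^*(BK)$. Its reduction modulo the graded maximal ideal of $H^*(BK)$ is $H^*(G/T;\F_p)$.

Lift algebra generators of $H^*(G/T;\F_p)$ to obtain a surjection $S=H^*(BK)[y]\to H^*(X)$. By flatness, its kernel reduces to the ideal of relations of $H^*(G/T;\F_p)$. Lift a regular sequence generating that ideal to the kernel. By Nakayama's lemma the lifts generate the kernel, and by the local criterion of flatness they form a regular sequence.

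The fibre of the classifying map $X\to BT$ is $EK\times_KG\simeq G/K$. Since $\Sq_2$ is the identity in degree two, we may take $\kappa(c_i)=c_i$. Now apply Theorem \ref{main} and Corollary \ref{tor} with $B=BT$ and $E=pt$.
\end{proof}

For trivial $K$ the theorem recovers the ring $H^*(G;\Z_{(p)})$ of every compact connected Lie group from the ring $H^*(G/T;\Z_{(p)})$, the characteristic map and $\Sq_2$.

\subsection{Examples}

1. Let $G=U(n)$ and let $K$ be a torus with $H^*(BK;\Z)=\Z[y_1,\dots,y_s]$, acting on $\mathbb C^n$ with weights $\lambda_j=\sum_lm_{jl}y_l$. Write $c_i$ as the elementary symmetric function of $t_1,\dots,t_n$. We may take
\[
\kappa_l=y_l,\qquad\kappa(c_i)=\sum_jt_j\,(\partial c_i/\partial t_j)^2.
\]
Let $c_{ij}$ be the value of $\partial c_i/\partial t_j$ at $t=\lambda$. Corollary \ref{biq} gives the integral model with $dx_i=c_i(\lambda)$ and
\begin{align*}
x_i^2&=\sum_ly_l\Bigl(\sum_j\binom{m_{jl}}2c_{ij}^2+\sum_{j<j'}m_{jl}m_{j'l}\,c_{ij}c_{ij'}\Bigr),\\
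x_ix_{i'}+x_{i'}x_i&=\sum_ly_l\Bigl(\sum_jm_{jl}c_{ij}\Bigr)\Bigl(\sum_jm_{jl}c_{i'j}\Bigr)\qquad(i\neq i').
\end{align*}

2. Let $K$ be the centre of $U(n)$. The anticommutators above are then divisible by $ny=dx_1$, so by Proposition \ref{gauge} they may be omitted. Thus $H^*(PU(n);\Z)$ is the homology of the $\Z[y]$-algebra with anticommuting generators $x_1,\dots,x_n$ and
\[
dx_i=\binom ni y^i,\qquad x_i^2=\binom n2\binom{n-1}{i-1}^2y^{2i-1}.
\]
For odd $n$ the squares are also divisible by $ny$, and the ring is Tor. For $n\equiv2\pmod4$ we obtain $x_1^2=y$ modulo $2$, in agreement with Baum and Browder \cite{BB}.

3. Let $G=G_2$, which has $2$-torsion, and let $K$ be trivial. By \cite{Toda},
\[
H^*(G_2/T;\Z)=\Z[t_1,t_2,z]/(g_1,\ t_1t_2(t_1+t_2)-2z,\ z^2),\qquad g_1=t_1^2+t_1t_2+t_2^2.
\]
We compute
\[
\Gamma(g_1,g_1)=t_1(2t_1+t_2)^2+t_2(t_1+2t_2)^2=4t_1^3+4t_2^3+10z
\]
in this ring. So the generator $x_3$ with $dx_3=g_1$ has square $z$ modulo the ideal $(t_1,t_2,2z,z^2)$. The cycle $x_3-(t_1+t_2)x_1-t_2x_2$ of degree $3$ has the same square modulo this ideal. This is the classical fact that the generator of $H^3(G_2;\Z)$ squares to the element of order two in $H^6(G_2;\Z)$. With the untwisted product the square would be zero.

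\end{document}
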